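\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Chaos representation and feedback in the time-change]{Chaos representation for time-changed noises with feedback in the time-change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
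We study the chaos representation property for Brownian noises whose time-change is driven by the noise itself. When each of $d$ Brownian motions runs at a smooth elliptic rate depending on the others, we prove that the iterated It\^o integrals are total for all choices of the rates if and only if the dependence graph has no cycle. Totality fails even for a smooth autonomous diffusion in $\RR^3$ with covariance arbitrarily close to the identity. In dimension one, if the rate changes once, at a barrier, totality holds if and only if the rate does not increase. In these examples every claim can be replicated, yet no call option on a given coordinate is an $L^2$-limit of linear functionals of the It\^o signature.
\end{abstract}

\maketitle

\section{Introduction}

We investigate what remains of the Wiener--It\^o chaos expansion when the clock of a time-changed Brownian motion is allowed to react to the noise. We consider martingales
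\begin{equation}\label{eq:B}
B^i_t=\int_0^t\sqrt{\lambda^i_s}\,dW^i_s,\qquad i=1,\dots,d,\quad t\in[0,T],
\end{equation}
with rates $\lambda^i$ bounded and bounded away from zero. We ask whether the iterated integrals
\begin{equation}\label{eq:iterated}
\int_{0<u_1<\dots<u_n<T}f_1(u_1)\cdots f_n(u_n)\,dB^{i_1}_{u_1}\cdots dB^{i_n}_{u_n},
\end{equation}
with deterministic $f_k$, are total in $L^2(\Ff^B_T)$. This is the \emph{chaos representation property}.

Di Nunno and Sjursen \cite{DS14} develop BSDEs and optimal control for time-changed L\'evy noises when the time-change is independent of the L\'evy process. Their theory rests on the totality of exponentials whose integrands are deterministic once the clock is known \cite[Lemma 3.1]{DS14}, and the matching chaos expansion for the jump part is in \cite{DS13}. Independence rules out the leverage effect, which is a main reason for using time-changes in finance \cite{CW04}. The integral representation can survive without independence: if $B$ and $W$ generate the same filtration, it is It\^o's theorem. We show that the chaos representation need not survive, and that very mild feedback destroys it.

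There are three results.
\begin{enumerate}
\item Let $\lambda^i_t=a^i(t,B_t)$, where a directed graph without loops prescribes the coordinates on which $a^i$ may depend. The chaos representation property holds for all smooth elliptic rates of this form if and only if the graph has no cycle (Theorem \ref{thm:graph}). An independent clock, driven by further coordinates of the noise, is an instance of the acyclic case. Two Brownian motions that time-change each other can already lose the property.
\item In every dimension $d\ge3$ the property fails for a smooth autonomous diffusion martingale whose covariance is as close to the identity as we wish (Theorem \ref{thm:autonomous}).
\item Let $d=1$, and let the rate be $1$ until $B$ leaves an interval and $\beta$ afterwards. The property holds if and only if $\beta\le1$ (Theorem \ref{thm:barrier}).
\end{enumerate}
In each negative case, no call option on a given coordinate belongs to the closed span of \eqref{eq:iterated}, whatever its strike. Adding the jump part of a time-changed L\'evy noise to the integrators does not help.

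The reason is a rigidity of the closed span. Its elements are \emph{real-analytic} in one direction on the paths that stay close to the origin (Theorem \ref{thm:main}), although on those paths $B$ is simply a Brownian motion. A higher rate damps the high Hermite components of an increment. The rate can be raised by pushing an earlier increment, and the damping carries back to the unpushed paths, up to still higher Hermite components of that earlier increment. We repeat this on infinitely many intervals accumulating at time $0$. For a finite sum of iterated integrals the procedure terminates, and the resulting bound does not depend on the order of the sum.

\medskip

The classical theory of chaos representation concerns deterministic brackets: processes with independent increments \cite{Ito56,NS00}, normal martingales \cite{Em89,AB07}, and the families of \cite{DE16}. For normal martingales it is known that predictable representation does not imply chaos representation \cite{Em96}. Such examples necessarily have jumps, since a continuous normal martingale is a Brownian motion. Positive results for stochastic brackets change the integrators, by adding power brackets \cite{Ja05}, by normalizing \cite{Co11}, or by projecting the driving Brownian motion \cite{Us18}.

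The same question has returned in mathematical finance. The span of \eqref{eq:iterated} contains the It\^o signature of $(t,B_t)$, whose coordinates are gains of self-financing strategies. Universality theorems for the It\^o signature add the quadratic variation to the path \cite{CKP26}, use nonlinear functionals \cite{HBS24}, or first transform the process to one with constant volatility \cite{GWZ26}. Guo, Wang and Zhang \cite{GWZ26} call the lack of an approximation theory for the tradable signature itself the It\^o signature gap. Our results show that this gap cannot be closed in general, even for smooth, bounded and uniformly elliptic coefficients. We know of no earlier example of such a diffusion without the chaos representation property.

Some ingredients are borrowed. Conditioning exponentials of one noise on another is used in \cite{Us18}. Intervals accumulating at $0$ go back to Tsirelson's equation \cite{Ts75}. The alternation of a damping estimate with an extrapolation inequality for low modes is modelled on the method of Lebeau and Robbiano \cite{LR95} in control theory.

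Our method does not decide the case of a loop, that is, of a one-dimensional elliptic diffusion $dB_t=\sqrt{a(t,B_t)}\,dW_t$. It also does not decide autonomous diffusions in dimension two.

\medskip

The paper is organized as follows. Section 2 sets up the noises and their iterated integrals. Section 3 contains the positive results. Section 4 proves the analyticity theorem, and Section 5 derives the three main results from it. Section 6 gives the consequences for hedging and control.

\section{The framework}

\subsection{The noises}

Let $(\Omega,\Ff,\FF,\Prob)$ be a filtered probability space satisfying the usual conditions, and let $W$ be a $d$-dimensional $\FF$-Brownian motion. The rates $\lambda^1,\dots,\lambda^d$ are predictable and take values in a compact subset of $(0,\infty)$. The noise $B$ is given by \eqref{eq:B}. By Knight's theorem \cite[Chapter V]{RY99}, its coordinates are independent Brownian motions evaluated at the times $\int_0^t\lambda^i_s\,ds$. We write $\Ff^B_t$ for the completed $\sigma$-algebra generated by $B$ up to time $t$, $\|\cdot\|$ for the norm of $L^2(\Prob)$, and $|x|=\max_l|x^l|$.

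We also fix a family $\Jj$, possibly empty, of purely discontinuous square-integrable martingales null at $0$. We assume that each has a predictable quadratic variation with bounded density. For instance, let $\tilde H$ be a compensated jump measure whose compensator is $\lambda^H_t\nu(dz)\,dt$, with $\lambda^H$ bounded and predictable. Then $\Jj$ may consist of the martingales $\int_0^\cdot\int\psi(z)\,\tilde H(dt,dz)$, $\psi\in L^2(\nu)$.

\subsection{Iterated integration}

The iterated integral of order $0$ is the constant $1$. An iterated integral of order $n$ is a process
\[
I_t=\int_0^tI'_{s-}f(s)\,dM_s,
\]
where $I'$ is an iterated integral of order $n-1$, $f\in C[0,T]$, and $M\in\{B^1,\dots,B^d\}\cup\Jj$. These processes are square-integrable martingales. Let $\Pp(B,\Jj)$ be the linear span of their values at $T$, and let $\Cc(B,\Jj)$ be its closure in $L^2$. We omit $\Jj$ when it is empty. By the It\^o isometry, allowing general square-integrable deterministic kernels does not enlarge the closure.

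\begin{definition}
The noise $B$ has the \emph{chaos representation property} (CRP) if $\Cc(B)=L^2(\Ff^B_T)$.
\end{definition}

For $f\in C([0,T];\RR^d)$ put
\[
\Ee(f\cdot B)=\exp\Big\{\sum_i\int_0^Tf^i\,dB^i-\frac12\sum_i\int_0^T(f^i_s)^2\lambda^i_s\,ds\Big\}.
\]
This variable has moments of all orders. It is the sum of its Picard series, whose $n$-th term lies in $\Pp(B)$ and has squared norm at most $c^n/n!$. Hence
\begin{equation}\label{eq:exp}
\Ee(f\cdot B)\in\Cc(B).
\end{equation}

We use the normalized Hermite polynomials $H_j$, defined by
\[
e^{wx-w^2/2}=\sum_{j\ge0}H_j(x)\frac{w^j}{\sqrt{j!}}.
\]
If $X,X'$ are jointly Gaussian and standard with correlation $r$, Mehler's formula gives $\E[H_j(X')\,|\,X]=r^jH_j(X)$.

\section{Chaos representation theorems}

The first result is an iteration of the conditioning argument of \cite{DS14}.

\begin{theorem}\label{thm:triangular}
Assume that $\lambda^1$ is deterministic and that, for each $i\ge2$, $\lambda^i$ is predictable in the filtration of $(B^1,\dots,B^{i-1})$. Then $B$ has the CRP.
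\end{theorem}

\begin{proof}
By \eqref{eq:exp} it suffices to prove the following claim: if $p>1$ and $\xi\in L^p(\Ff^B_T)$ satisfies $\E[\xi\,\Ee(f\cdot B)]=0$ for all continuous $f$, then $\xi=0$. We use induction on $d$, the case $d=0$ being trivial.

Let $B'=(B^1,\dots,B^{d-1})$. By the triangular structure, $B'$ is a functional of $(W^1,\dots,W^{d-1})$. So, conditionally on $B'$, the process $B^d$ is centered Gaussian with independent increments. Fix $f^d$. The variable
\[
\eta=\E\big[\xi\,\Ee(f^d\cdot B^d)\,\big|\,B'\big]
\]
belongs to $L^q$ for $1<q<p$ and is orthogonal to all $\Ee(f'\cdot B')$. By induction $\eta=0$ a.s. This holds simultaneously for all $f^d$ in a countable dense subset of $C[0,T]$. Under the conditional law given $B'$, the corresponding Gaussian exponentials are total in $L^{p/(p-1)}$. Hence $\xi=0$.
\end{proof}

\begin{remark}
The same induction can be run over time intervals instead of coordinates. It gives the CRP whenever $\lambda$ is constant on the intervals of a finite deterministic partition and is determined by the past of $B$ at their left endpoints. So the Euler schemes of the diffusions in Section 5 have the CRP, although their limits do not.
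\end{remark}

\begin{theorem}\label{thm:drop}
Let $d=1$, and let $\tau$ be the exit time of $W$ from an open interval $D\ne\RR$ containing $0$. Let $\lambda_t=\ind_{\{t\le\tau\}}+\beta\ind_{\{t>\tau\}}$ with $0<\beta\le1$. Then $B$ has the CRP.
\end{theorem}

\begin{proof}
We may assume that $W$, and hence $B$, is defined on $[0,\infty)$. Then $\tau<\infty$ a.s. Let $U$ be an independent Brownian motion and set
\[
X_t=B_t+\sqrt{1-\beta}\,(U_t-U_{t\wedge\tau}).
\]
This is a standard Brownian motion. Let $f$ be continuous with compact support in $[0,\infty)$. The conditional expectation, given $W$, of the stochastic exponential of $\int f\,dX$ is the stochastic exponential of $\int f\,dB$, and the latter is a martingale. Hence, by \eqref{eq:exp}, any $\xi\in L^2(\Ff^B_T)$ orthogonal to $\Cc(B)$ is orthogonal to all these exponentials of $X$. Therefore $\E[\xi\,|\,X]=0$.

The processes $W_{\cdot\wedge\tau}$, $\tilde W=W_{\tau+\cdot}-W_\tau$ and $\tilde U=U_{\tau+\cdot}-U_\tau$ are independent. The process $X$ generates the same $\sigma$-algebra as the pair $(W_{\cdot\wedge\tau},\sqrt\beta\,\tilde W+\sqrt{1-\beta}\,\tilde U)$. Expand $\xi=\sum_n\xi_n$ in the Wiener chaos of $\tilde W$, with kernels depending on $W_{\cdot\wedge\tau}$. Mehler's formula gives
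\[
0=\|\E[\xi\,|\,X]\|^2=\sum_n\beta^n\|\xi_n\|^2,
\]
so $\xi=0$.
\end{proof}

\section{Analyticity of the chaos}

In this section we assume $\lambda^i\ge1$ for all $i$.

\subsection{A reference Brownian motion}

Enlarge the space by a $d$-dimensional Brownian motion $U$ and a scalar Brownian motion $U'$, independent of each other and of everything else. Set
\[
Y^i_t=\int_0^t(\lambda^i_s)^{-1/2}\,dW^i_s+\int_0^t(1-1/\lambda^i_s)^{1/2}\,dU^i_s,\qquad N=B-Y.
\]
By L\'evy's theorem $Y$ is a standard $d$-dimensional Brownian motion, and
\[
\langle N^i,Y^l\rangle=0,\qquad \langle N^i,N^l\rangle_t=\ind_{\{i=l\}}\int_0^t(\lambda^i_s-1)\,ds.
\]
A continuous martingale is a.s.\ constant on every interval on which its bracket is constant \cite[Chapter IV]{RY99}. Hence, almost surely,
\begin{equation}\label{eq:const}
B^i-Y^i\text{ is constant on every time interval on which }\lambda^i=1.
\end{equation}

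Let $F\in\Pp(B,\Jj)$, and fix an expression $F=\Phi(B)$ of it as a finite linear combination of iterated integrals. For a continuous martingale $M$, let $\Phi(M)$ be the same expression with $B$ replaced by $M$. Let $\Phi_0(M)$ be obtained from $\Phi(M)$ by deleting all terms that contain an integrator from $\Jj$.

\begin{lemma}\label{lem:projection}
Let $Z$ be a multidimensional $\FF$-Brownian motion, and let $M=\int\sigma\,dZ$ with $\sigma$ a bounded deterministic matrix-valued function. Let $N'$ be a continuous martingale, null at $0$ and orthogonal to $Z$, whose brackets have bounded densities. Then
\[
\E[\Phi(M+N')\,|\,Z]=\Phi_0(M).
\]
\end{lemma}

\begin{proof}
Let $I$ be one of the iterated integrals in $\Phi(M+N')$, and let $I^0$ be its counterpart in $\Phi_0(M)$, which may be zero. We show by induction on the order that $\E[I_t\eta]=\E[I^0_t\eta]$ for all $t$ and all $\eta\in L^2(\sigma(Z))$.

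By It\^o's representation theorem, $\eta_t=\E[\eta\,|\,\Ff_t]$ is a constant plus a stochastic integral against $Z$, with integrand adapted to $Z$. It is therefore orthogonal to $N'$ and to $\Jj$. If the last integrator of $I$ is in $\Jj$, both expectations vanish. Otherwise $I=\int I'_-f\,d(M^i+N'^i)$, and
\[
\E[I_t\eta]=\int_0^tf(s)\,\E[I'_s\chi_s]\,ds,\qquad\text{where }d\langle M^i,\eta\rangle_s=\chi_s\,ds .
\]
For a.e.\ $s$ we have $\chi_s\in L^2(\sigma(Z))$. By induction we may replace $I'_s$ by its counterpart, which gives $\E[I^0_t\eta]$.
\end{proof}

In particular,
\begin{equation}\label{eq:G}
G:=\E[F\,|\,Y]=\Phi_0(Y)
\end{equation}
belongs to a finite sum of Wiener chaoses of $Y$.

\subsection{Damping and extrapolation}

Fix an interval $J=[s,t]\subset[0,T]$ of length $\delta>0$ and a coordinate $i$. With $e_i$ the $i$-th unit vector, put
\begin{equation}\label{eq:split}
z=Y^i_t-Y^i_s,\qquad h(u)=\frac{(u-s)^+\wedge\delta}{\delta}\,e_i,\qquad\omega=Y-zh .
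\end{equation}
The Gaussian variable $z$ and the process $\omega$ are independent. So every $G\in L^2(\sigma(Y))$ has an orthogonal expansion
\[
G=\sum_{j\ge0}c_j(\omega)H_j(z/\sqrt\delta).
\]
We denote by $\Pi_kG$ the part of this sum with $j\ge k$. The orthogonal projection $\Pi_k$ commutes with multiplication by bounded functions of $\omega$.

\begin{lemma}\label{lem:damping}
Let $g>0$ and $A\in\sigma(\omega)$. Assume that $\lambda^i\ge1+g$ on $J$, a.s.\ on $A$. Then for all $F\in\Pp(B,\Jj)$ and $k\ge0$,
\[
\|\ind_A\Pi_kG\|\le(1+g)^{-k/2}\|F\|,\qquad G=\E[F\,|\,Y].
\]
\end{lemma}

\begin{proof}
Consider the predictable set $E=\{u\in J:\lambda^i_u\ge1+g\}$. Let $\theta=\sqrt g/(\lambda^i-1)$ on $E$ and $\theta=0$ elsewhere. Since $\theta^2(\lambda^i-1)\le1$, we can define
\[
dV=\theta\,dN^i+\sqrt{1-\theta^2(\lambda^i-1)}\,dU'.
\]
Then $(Y,V)$ is a $(d+1)$-dimensional Brownian motion, and $d\langle N^i,V\rangle=\sqrt g\,\ind_E\,du$. Put
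\[
Y'=Y+\sqrt g\,e_i\int_0^\cdot\ind_J\,dV,\qquad N'=N-\sqrt g\,e_i\int_0^\cdot\ind_E\,dV .
\]
The martingale $N'$ is orthogonal to $(Y,V)$.

On $A$ we have $E=J$, so $B=Y'+N'$ on $[0,T]$ a.s.\ on $A$. Integrals of left-continuous integrands are limits in probability of Riemann sums. Therefore $F=\Phi(Y'+N')$ a.s.\ on $A$. Let $G'=\Phi_0(Y')$. Since $A\in\sigma(Y)$, Lemma \ref{lem:projection} gives $\ind_A\E[F\,|\,Y,V]=\ind_AG'$, and so
\begin{equation}\label{eq:Gprime}
\|\ind_AG'\|\le\|F\|.
\end{equation}
The same lemma, with $Z=Y$, gives $\E[G'\,|\,Y]=G$.

Let $z'=z+\sqrt g\,(V_t-V_s)$. Let $\mathcal R$ be the $\sigma$-algebra generated by $\omega$ and by the bridge of $V$ on $J$. Then $\mathcal R$ is independent of $(z,z')$, and $Y'-z'h$ is $\mathcal R$-measurable. Hence
\[
G'=\sum_jc'_j\,H_j\big(z'/\sqrt{(1+g)\delta}\big),\qquad c'_j\in L^2(\mathcal R).
\]
The correlation of $z$ and $z'$ is $(1+g)^{-1/2}$. By Mehler's formula, the coefficients of $G$ are $c_j=(1+g)^{-j/2}\E[c'_j\,|\,\omega]$. Thus
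\[
\|\ind_A\Pi_kG\|^2\le\sum_{j\ge k}(1+g)^{-j}\|\ind_Ac'_j\|^2\le(1+g)^{-k}\|\ind_AG'\|^2,
\]
and \eqref{eq:Gprime} concludes the proof.
\end{proof}

The next lemma is an extrapolation inequality for polynomials. What matters is that the exponent of $k$ is smaller than $1$.

\begin{lemma}\label{lem:extrapolation}
For every $R>0$ there is $K=K(R,T)$ with the following property. Let $z$ be centered Gaussian with variance $\delta\le T$, let $k\ge1/\delta$ be an integer, and let $p$ be a real polynomial of degree at most $k$. Then
\[
\|\ind_{\{|z|\le R\}}p(z)\|\le\exp\big\{Kk^{4/5}\delta^{-1/5}\big\}\,\|\ind_{\{z\ge R\}}p(z)\|.
\]
\end{lemma}

\begin{proof}
Put $L=(k\delta)^{2/5}\ge1$ and $a=k^{4/5}\delta^{-1/5}$, so that $a=k/\sqrt L=L^2/\delta$. Expand $p$ in the orthonormal Legendre polynomials of $[R,R+L]$. These are $\sqrt{(2j+1)/L}\,P_j(y)$ with $y=2(x-R)/L-1$. For $|x|\le R$ we have $1\le|y|\le1+4R/L$. Laplace's integral formula then gives
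\[
|P_j(y)|\le\big(|y|+\sqrt{y^2-1}\big)^j=e^{j\operatorname{arcosh}|y|}\le e^{j\sqrt{8R/L}} .
\]
By the Cauchy--Schwarz inequality, for $|x|\le R$,
\begin{align*}
p(x)^2&\le(k+1)^2e^{2a\sqrt{8R}}\int_R^{R+L}p(v)^2\,dv\\
&\le(k+1)^2e^{2a\sqrt{8R}}\sqrt{2\pi T}\,e^{(R+L)^2/(2\delta)}\,\|\ind_{\{z\ge R\}}p(z)\|^2 .
\end{align*}
Finally, $(R+L)^2/\delta\le(R+1)^2a$ and $1\le k^{4/5}\le T^{1/5}a$. So the whole prefactor is at most $e^{2Ka}$ for a suitable $K$.
\end{proof}

\subsection{The main estimate}

For $n\ge0$, let $J_n=[s_n,t_n]$ be the middle third of the window
\[
\Delta_n=\Big[\frac T{n+2},\frac T{n+1}\Big].
\]
Its length is $\delta_n=T/(3(n+1)(n+2))$. Note that $J_{n+1}$ lies \emph{before} $J_n$.

Given coordinates $i_0,i_1,\dots$, let $z_n$, $h_n$, $\omega_n$ and $\Pi^n_k$ be the objects attached by \eqref{eq:split} to $J_n$ and $i_n$. Put
\[
Q_n=\{(l,u):u\le s_n\}\cup\{(l,u):l\ne i_n,\ u\le t_n\}\subset\{1,\dots,d\}\times[0,T].
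\]
Then $Q_{n+1}\subset Q_n$. Moreover $h^l_n(u)=0$ for $(l,u)\in Q_n$. Consequently,
\begin{equation}\label{eq:meas}
\text{every event determined by }(Y^l_u)_{(l,u)\in Q_n}\text{ belongs to }\sigma(\omega_n).
\end{equation}

\begin{definition}\label{def:steer}
We say that $\lambda$ is \emph{steerable} if there are $0<\rho\le R$, $\eps\in(0,1]$ and coordinates $i_0,i_1,\dots$ such that, with $g_n=\eps e^{-n/4}$, the following two conditions hold.
\begin{itemize}
\item[S1)] $B=Y$ on $[0,T]$, a.s.\ on the event $\{\sup_{u\le T}|Y_u|\le\rho\}$.
\item[S2)] For every $n\ge0$, $\lambda^{i_n}\ge1+g_n$ on $J_n$, a.s.\ on the event
\[
S_n=\{z_{n+1}\ge R\}\cap\{|\omega^l_{n+1}(u)|\le\rho\text{ for all }(l,u)\in Q_n\}.
\]
\end{itemize}
\end{definition}

In words, pushing the coordinate $i_{n+1}$ during $J_{n+1}$ raises the rate of the coordinate $i_n$ during $J_n$, whatever the latter coordinate does during $J_n$. For steerable $\lambda$ we set
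\[
C_n=\{|Y^l_u|\le\rho/3\text{ for all }(l,u)\in Q_n\}.
\]

\begin{theorem}\label{thm:main}
Assume that $\lambda$ is steerable. There is $k_*$ such that for all $F\in\Cc(B,\Jj)$ and all $k\ge k_*$,
\begin{equation}\label{eq:main}
\big\|\ind_{C_0}\Pi^0_k\,\E[F\,|\,Y]\big\|\le2e^{-\eps k/8}\|F\|.
\end{equation}
Consequently $\E[F\,|\,Y]=\Theta(\omega_0,z_0)$ a.s.\ on $C_0$, where $\Theta(\omega_0,\cdot)$ is an entire function.
\end{theorem}

\begin{proof}
Both sides of \eqref{eq:main} are continuous in $F$, so we may take $F\in\Pp(B,\Jj)$. Let $G=\E[F\,|\,Y]$.

\smallskip\noindent\emph{Step 1: choice of the degrees.} Let $\gamma_n=g_n/4$, so that $(1+g_n)^{-1/2}\le e^{-\gamma_n}$. Given $k\ge1$, put
\[
m_n=4^n\gamma_0k,\qquad k_n=\lceil m_n/\gamma_n\rceil,\qquad b_n=\|\ind_{C_n}\Pi^n_{k_n}G\|.
\]
Thus $k_0=k$ and $k_n\to\infty$. Since $4>e$, there is $c>0$, depending only on $\eps$ and $T$, such that
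\[
m_n\gamma_{n+1}^4\delta_{n+1}\ge ck\quad\text{and}\quad k_{n+1}\delta_{n+1}\ge ck\qquad\text{for all }n\ge0.
\]
Also $k_{n+1}\le8m_n/\gamma_{n+1}$, which gives $k_{n+1}^{4/5}\delta_{n+1}^{-1/5}\le8^{4/5}(ck)^{-1/5}m_n$. Let $K$ be the constant of Lemma \ref{lem:extrapolation}. We can choose $k_*$, independently of $F$, such that for all $k\ge k_*$ and $n\ge0$,
\begin{equation}\label{eq:choice}
k_{n+1}\delta_{n+1}\ge1,\qquad Kk_{n+1}^{4/5}\delta_{n+1}^{-1/5}\le m_n/4,\qquad e^{m_n/4}\ge2 .
\end{equation}

\smallskip\noindent\emph{Step 2: from one interval to the preceding one.} Fix $n$ and put
\[
D_n=C_{n+1}\cap\{|\omega^l_{n+1}(u)|\le\rho\text{ for all }(l,u)\in Q_n\},\qquad A_n=D_n\cap\{z_{n+1}\ge R\}.
\]
On $C_n$ we have $|z_{n+1}|\le2\rho/3$, hence
\[
C_n\subset D_n\cap\{|z_{n+1}|\le R\}.
\]
By \eqref{eq:meas}, $D_n\in\sigma(\omega_{n+1})$, while $A_n$ and $C_{n+1}$ belong to $\sigma(\omega_n)$.

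Write $X=\Pi^n_{k_n}G$ and split it as $X=X'+X''$, where $X''=\Pi^{n+1}_{k_{n+1}}X$. Since $A_n\subset S_n$, condition S2) and Lemma \ref{lem:damping} give
\begin{equation}\label{eq:a}
\|\ind_{A_n}X\|\le e^{-m_n}\|F\|.
\end{equation}
The variables $z_n$, $z_{n+1}$ and the process $Y-z_nh_n-z_{n+1}h_{n+1}$ are independent, so $\Pi^n_{k_n}$ and $\Pi^{n+1}_{k_{n+1}}$ commute. The first of these projections also commutes with $\ind_{C_{n+1}}$. Therefore
\begin{equation}\label{eq:b}
\|\ind_{D_n}X''\|\le\|\ind_{C_{n+1}}X''\|=\big\|\Pi^n_{k_n}\big(\ind_{C_{n+1}}\Pi^{n+1}_{k_{n+1}}G\big)\big\|\le b_{n+1}.
\end{equation}
Conditionally on $\omega_{n+1}$, the variable $X'$ is a polynomial in $z_{n+1}$ of degree less than $k_{n+1}$. We apply Lemma \ref{lem:extrapolation} conditionally, integrate over $D_n$, and use \eqref{eq:choice}. Together with \eqref{eq:a} and \eqref{eq:b}, this gives
\[
\|\ind_{C_n}X'\|\le e^{m_n/4}\|\ind_{A_n}X'\|\le e^{m_n/4}\big(e^{-m_n}\|F\|+b_{n+1}\big).
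\]
Adding $\|\ind_{C_n}X''\|\le b_{n+1}$, we obtain
\begin{equation}\label{eq:recursion}
b_n\le e^{-3m_n/4}\|F\|+e^{m_n/2}\,b_{n+1}.
\end{equation}

\smallskip\noindent\emph{Step 3: iteration.} By \eqref{eq:G}, $G$ has finite chaos order, and $b_n=0$ as soon as $k_n$ exceeds this order. This is the only place where we use that $F$ is a finite sum. Since $\sum_{j<n}m_j\le m_n/3$, iterating \eqref{eq:recursion} yields
\[
b_0\le\|F\|\sum_{n\ge0}e^{m_n/6-3m_n/4}\le\|F\|\sum_{n\ge0}e^{-m_n/2}\le2e^{-m_0/2}\|F\|.
\]
As $m_0=\eps k/4$, this is \eqref{eq:main}.

\smallskip\noindent\emph{Step 4: analyticity.} Let $F\in\Cc(B,\Jj)$ and write
\[
\E[F\,|\,Y]=\sum_jc_j(\omega_0)H_j(z_0/\sqrt{\delta_0}).
\]
Recall that $C_0\in\sigma(\omega_0)$. By \eqref{eq:main}, $\sum_je^{\eps j/16}|c_j|<\infty$ a.s.\ on $C_0$. Cauchy's estimate for the generating function on the circle $|w|=\sqrt j$, combined with Stirling's bound, gives
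\[
|H_j(x)|\le\sqrt e\,j^{1/4}e^{\sqrt j\,|x|},\qquad x\in\mathbb C,\ j\ge1 .
\]
So, a.s.\ on $C_0$, the Hermite series converges locally uniformly in $\mathbb C$.
\end{proof}

\begin{corollary}\label{cor:calls}
Assume that $\lambda$ is steerable, and let $i=i_0$.
\begin{enumerate}
\item If $v(B^i_T)\in\Cc(B,\Jj)$, then $v$ agrees a.e.\ on $(-\rho/2,\rho/2)$ with an entire function.
\item For every $x\in\RR$, the call $(B^i_T-x)^+$ does not belong to $\Cc(B,\Jj)$.
\end{enumerate}
In particular, $\Cc(B)$ has infinite codimension in $L^2(\Ff^B_T)$.
\end{corollary}

\begin{proof}
The event $O=\{\sup_{u\le T}|\omega_0(u)|\le\rho/4\}$ has positive probability and is contained in $C_0$. On $O\cap\{|z_0|\le3\rho/4\}$, condition S1) gives $B^i_T=Y^i_T=\omega^i_0(T)+z_0$. This event belongs to $\sigma(Y)$. So, if $F=v(B^i_T)\in\Cc(B,\Jj)$, then a.s.\ on $O$,
\begin{equation}\label{eq:identify}
\Theta(\omega_0,y)=v\big(\omega^i_0(T)+y\big)\quad\text{for a.e.\ }|y|\le3\rho/4 .
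\end{equation}
This proves (1).

Suppose that $F=(B^i_T-x)^+\in\Cc(B,\Jj)$ for some $x\ge0$. By \eqref{eq:identify}, $\Theta(\omega_0,\cdot)$ vanishes on $(-3\rho/4,-\rho/4)$, hence everywhere. So $\E[F\,|\,Y]=0$ a.s.\ on $O$. On the other hand $\E[B^i_T\,|\,Y]=Y^i_T$, and Jensen's inequality gives
\[
\E[F\,|\,Y]\ge(\omega^i_0(T)+z_0-x)^+ .
\]
The right-hand side is positive with positive probability on $O$, because $z_0$ is Gaussian and independent of $\omega_0$. This is a contradiction. For $x<0$ the same argument applies to the put $(x-B^i_T)^+$, which differs from the call by an element of $\Pp(B)$. This proves (2).

By (1), no nontrivial linear combination of calls with distinct strikes in $(-\rho/2,\rho/2)$ lies in $\Cc(B)$. This gives the last assertion.
\end{proof}

\section{Time-changes with feedback}

We now verify Definition \ref{def:steer} in three situations. Throughout, $\chi:\RR\to[0,1]$ is a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

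\subsection{Mutually time-changed Brownian motions}

Let $\Gamma$ be a directed graph on $\{1,\dots,d\}$ without loops. We call $a=(a^1,\dots,a^d)$ \emph{admissible for $\Gamma$} if each $a^i:[0,T]\times\RR^d\to(0,\infty)$ satisfies the following:
\begin{itemize}
\item it is smooth and bounded, with bounded derivatives of all orders;
\item it is bounded away from zero;
\item it depends only on $t$ and on the coordinates $x^j$ for which $j\to i$ is an arrow of $\Gamma$.
\end{itemize}
The equation
\begin{equation}\label{eq:sde}
dB^i_t=\sqrt{a^i(t,B_t)}\,dW^i_t,\qquad B_0=0,
\end{equation}
then has a unique strong solution, and $B$ and $W$ generate the same filtration. In particular $B$ has the predictable representation property in its own filtration.

\begin{theorem}\label{thm:graph}
The solution of \eqref{eq:sde} has the CRP for every $a$ admissible for $\Gamma$ if and only if $\Gamma$ has no directed cycle.

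If $\Gamma$ has a cycle through $i$, there are admissible rates, arbitrarily close to $1$ in any given $C^k$-norm, for which no call on $B^i_T$ belongs to $\Cc(B,\Jj)$.
\end{theorem}

\begin{proof}
If $\Gamma$ has no cycle, relabel the coordinates so that all arrows increase the label, and apply Theorem \ref{thm:triangular}.

Otherwise, following the cycle backwards gives a periodic sequence $i=i_0,i_1,\dots$ with $i_{n+1}\to i_n$ and $i_{n+1}\ne i_n$. Fix a smooth function with values in $[0,1]$ and compact support in $(0,1)$, equal to $1$ on $[1/3,2/3]$. Let $\varphi_n$ be its affine rescaling to $\Delta_n$, so that $\varphi_n=1$ on $J_n$. For $\eps\in(0,1]$ put
\[
a^l(t,x)=1+\sum_{n:\,i_n=l}\eps e^{-n/4}\varphi_n(t)\,\chi(x^{i_{n+1}}).
\]
Each derivative of $\varphi_n$ is bounded by a power of $n+2$, up to a constant. So $a$ is admissible, and $a^l-1=O(\eps)$ in every $C^k$-norm. In the window $\Delta_n$, only the rate of the coordinate $i_n$ can differ from $1$.

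We check Definition \ref{def:steer} with $\rho=1/2$ and $R=3$. All rates equal $1$ until some coordinate of $B$ reaches $1$. By \eqref{eq:const}, $B=Y$ until then, and S1) follows.

Now work on $S_n$. Up to time $s_{n+1}$ we have $|Y|\le\rho$, so $B=Y$ there. In the rest of $\Delta_{n+1}$, only $\lambda^{i_{n+1}}$ can differ from $1$, and it is determined by the coordinate $i_{n+2}\ne i_{n+1}$. That coordinate has rate $1$ in $\Delta_{n+1}$. So it equals $Y^{i_{n+2}}$, which stays in $[-\rho,\rho]$. Hence all rates equal $1$, and $B=Y$ up to the end of $\Delta_{n+1}$.

In $\Delta_n$ the coordinate $i_{n+1}$ has rate $1$. So on $J_n$,
\[
B^{i_{n+1}}=Y^{i_{n+1}}=z_{n+1}+\omega^{i_{n+1}}_{n+1}\ge R-\rho\ge2 .
\]
Thus $\lambda^{i_n}=1+g_n$ on $J_n$, which is S2). Corollary \ref{cor:calls} completes the proof.
\end{proof}

\subsection{An autonomous diffusion}

In dimension three, the dependence on time can be removed. Let $\kappa:\RR\to[0,1]$ be smooth, equal to $1$ on $[-1/2,1/2]$ and to $0$ outside $(-1,1)$.

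\begin{theorem}\label{thm:autonomous}
Let $d\ge3$ and $\eps\in(0,1]$. Let $B$ solve \eqref{eq:sde} with
\begin{align*}
a^1(x)&=1+\eps\,\chi(x^2-2)\,\kappa(x^3),\\
a^2(x)&=1+\eps\,\chi(x^3-2)\,\kappa(x^1),\\
a^3(x)&=1+\eps\,\chi(x^1-2)\,\kappa(x^2),
\end{align*}
and $a^l=1$ for $l>3$. For every $T>0$, no call on $B^1_T$ belongs to $\Cc(B,\Jj)$. In particular, $B$ does not have the CRP.
\end{theorem}

\begin{proof}
Take $(i_n)=(1,2,3,1,2,3,\dots)$, $\rho=1/2$ and $R=5$. Let $\zeta$ be the first time at which one of $B^1,B^2,B^3$ reaches $3$. Before $\zeta$ all rates equal $1$, so $B=Y$ up to $\zeta$. This gives S1).

For S2), by cyclic symmetry we may assume $i_n=1$ and $i_{n+1}=2$. On $S_n$ we have
\[
|Y^1|\le\rho\text{ on }[0,s_n],\qquad|Y^3|\le\rho\ \text{ and }\ |Y^2-z_{n+1}h^2_{n+1}|\le\rho\text{ on }[0,t_n].
\]
Since $Y^2_{t_{n+1}}\ge R-\rho>3$, it follows that $\zeta\le t_{n+1}$ and $Y^2_\zeta=3$. The function $z_{n+1}h^2_{n+1}$ is nondecreasing, so $Y^2\ge3-2\rho=2$ on $[\zeta,t_n]$.

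Let $\zeta'$ be the first time after $\zeta$ at which $B^2\le1$ or $B^3\ge3$. Between $\zeta$ and $\zeta'$ we have $\lambda^2=1$ because $B^3\le3$, and $\lambda^3=1$ because $B^2\ge1$. Both statements hold whatever the value of $B^1$. By \eqref{eq:const}, $(B^2,B^3)=(Y^2,Y^3)$ up to $\zeta'$, and therefore $\zeta'>t_n$.

On $J_n$ we thus have $B^2\ge R-\rho\ge4$ and $|B^3|\le1/2$. Hence $\lambda^1=1+\eps\ge1+g_n$ there. Corollary \ref{cor:calls} applies.
\end{proof}

\subsection{A change of rate at a barrier}

\begin{theorem}\label{thm:barrier}
Let $d=1$, and let $\tau$ be the exit time of $W$ from an open interval $D\ne\RR$ containing $0$. Assume that $\lambda=1$ on $[0,\tau]$, so that $\tau$ is also the exit time of $B$.
\begin{enumerate}
\item If $\lambda\ge\beta>1$ after $\tau$, then no call on $B_T$ belongs to $\Cc(B,\Jj)$.
\item If $\lambda$ equals a constant $\beta>0$ after $\tau$, then $B$ has the CRP if and only if $\beta\le1$.
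\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1). By symmetry and put--call parity, we may assume $r=\sup D<\infty$. Choose $\rho>0$ with $[-\rho,\rho]\subset D$, and let $R=r+\rho$ and $\eps=\min(\beta-1,1)$. By \eqref{eq:const}, $B=Y$ on $[0,\tau\wedge T]$, which gives S1).

On $S_n$ we have $Y_{t_{n+1}}\ge R-\rho=r$. Hence $\tau\le t_{n+1}<s_n$, and $\lambda\ge1+\eps$ on $J_n$. This is S2), and Corollary \ref{cor:calls} applies.

Statement (2) follows from (1) and Theorem \ref{thm:drop}.
\end{proof}

\section{Hedging and control problems}

In this section $B$ is one of the noises without the CRP from Theorem \ref{thm:graph}, Theorem \ref{thm:autonomous} or Theorem \ref{thm:barrier}(2). We let $i=i_0$ be the distinguished coordinate. In all these cases $B$ and $W$ generate the same filtration. So every $\xi\in L^2(\Ff^B_T)$ can be written as
\begin{equation}\label{eq:prp}
\xi=\E[\xi]+\int_0^T\phi_s\cdot dB_s ,
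\end{equation}
and the market with price process $B$ is complete.

\subsection{Hedging with the It\^o signature}

The It\^o signature of $(t,B_t)$ is the collection of all iterated It\^o integrals of the constant $1$ against $dt,dB^1,\dots,dB^d$.

\begin{corollary}
For every strike $x\in\RR$,
\[
\inf_F\E\big[\big((B^i_T-x)^+-F\big)^2\big]>0,
\]
where the infimum is over all linear functionals $F$ of the It\^o signature at time $T$, of all orders.
\end{corollary}

\begin{proof}
Consider the finite sums of processes $p(t)I_t$, where $p$ is a polynomial and $I$ is an iterated integral of $B$. This class is stable under integration against $dB^l$. By integration by parts, it is also stable under integration against $dt$. So every signature coordinate at time $T$ belongs to $\Pp(B)$, and Corollary \ref{cor:calls} applies.
\end{proof}

The same lower bound applies to any approximation scheme for BSDEs whose output lies in $\Cc(B,\Jj)$, already when the driver is zero. Chaos schemes such as that of \cite{BL14} can be run with the normalized noise $W$, whose chaos is total. In general they cannot be run with the time-changed noise itself.

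\subsection{Open-loop and feedback controls}

For a bounded process $f$ that is predictable in the filtration of $B$, let $d\Prob^f=\Ee(f\cdot B)\,d\Prob$. Under $\Prob^f$, the coordinate $B^l$ has drift $f^l\lambda^l$. For a Brownian motion, the values $\E^f[\xi]$ of the deterministic controls $f$ determine the reward $\xi$. This is no longer so here.

\begin{corollary}
There is $\xi\in L^2(\Ff^B_T)$ such that $\E^f[\xi]=0$ for every continuous deterministic control $f$, while $\E^f[\xi]>0$ for some bounded predictable control $f$.
\end{corollary}

\begin{proof}
Take $\xi\ne0$ orthogonal to $\Cc(B)$. The first assertion follows from \eqref{eq:exp}. In \eqref{eq:prp} we have $\E[\xi]=0$ and $\phi\ne0$. Let $f=\phi/(1\vee|\phi|)$. As $\theta\downarrow0$, the variables $(\Ee(\theta f\cdot B)-1)/\theta$ converge in $L^2$ to $\int_0^Tf\cdot dB$. Therefore
\[
\frac1\theta\,\E^{\theta f}[\xi]\longrightarrow\E\Big[\int_0^T\sum_l\frac{\lambda^l_s(\phi^l_s)^2}{1\vee|\phi_s|}\,ds\Big]>0 .\qedhere
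\]
\end{proof}

\begin{thebibliography}{GWZ26}

\bibitem[AB07]{AB07} S.~Attal and A.~C.~R. Belton. The chaotic-representation property for a class of normal martingales. \emph{Probab. Theory Related Fields} 139 (2007), 543--562.

\bibitem[BL14]{BL14} P.~Briand and C.~Labart. Simulation of BSDEs by Wiener chaos expansion. \emph{Ann. Appl. Probab.} 24 (2014), 1129--1171.

\bibitem[CKP26]{CKP26} M.~Ceylan, A.~P. Kwossek and D.~J. Pr\"omel. Universal approximation with signatures of non-geometric rough paths. arXiv:2602.05898, 2026.

\bibitem[Co11]{Co11} S.~N. Cohen. Chaos representations for marked point processes. arXiv:1110.0635, 2011.

\bibitem[CW04]{CW04} P.~Carr and L.~Wu. Time-changed L\'evy processes and option pricing. \emph{J. Financial Economics} 71 (2004), 113--141.

\bibitem[DE16]{DE16} P.~Di Tella and H.-J. Engelbert. The chaotic representation property of compensated-covariation stable families of martingales. \emph{Ann. Probab.} 44 (2016), 3965--4005.

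\bibitem[DS13]{DS13} G.~Di Nunno and S.~Sjursen. On chaos representation and orthogonal polynomials for the doubly stochastic Poisson process. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VII}. Birkh\"auser, 2013.

\bibitem[DS14]{DS14} G.~Di Nunno and S.~Sjursen. BSDEs driven by time-changed L\'evy noises and optimal control. \emph{Stochastic Process. Appl.} 124 (2014), 1679--1709.

\bibitem[\'Em89]{Em89} M.~\'Emery. On the Az\'ema martingales. In \emph{S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. 1372. Springer, 1989.

\bibitem[\'Em96]{Em96} M.~\'Emery. On the chaotic representation property for martingales. In \emph{Probability Theory and Mathematical Statistics (St.~Petersburg, 1993)}. Gordon and Breach, 1996.

\bibitem[GWZ26]{GWZ26} X.~Guo, B.~Wang and R.~Zhang. Tradable It\^o signatures: a model-free, interpretable framework for dynamic hedging. arXiv:2608.18120, 2026.

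\bibitem[HBS24]{HBS24} F.~A. Harang, F.~E. Benth and F.~Straum. Universal approximation on non-geometric rough paths and applications to financial derivatives pricing. Preprint, 2024.

\bibitem[It56]{Ito56} K.~It\^o. Spectral type of the shift transformation of differential processes with stationary increments. \emph{Trans. Amer. Math. Soc.} 81 (1956), 253--263.

\bibitem[Ja05]{Ja05} F.~Jamshidian. Chaotic expansion of powers and martingale representation. Working paper, 2005.

\bibitem[LR95]{LR95} G.~Lebeau and L.~Robbiano. Contr\^ole exact de l'\'equation de la chaleur. \emph{Comm. Partial Differential Equations} 20 (1995), 335--356.

\bibitem[NS00]{NS00} D.~Nualart and W.~Schoutens. Chaotic and predictable representations for L\'evy processes. \emph{Stochastic Process. Appl.} 90 (2000), 109--122.

\bibitem[RY99]{RY99} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, third edition. Springer, 1999.

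\bibitem[Ts75]{Ts75} B.~S. Tsirelson. An example of a stochastic differential equation having no strong solution. \emph{Theory Probab. Appl.} 20 (1975), 416--418.

\bibitem[\"Us18]{Us18} A.~S. \"Ust\"unel. Martingale representation for degenerate diffusions. arXiv:1802.06672, 2018.

\end{thebibliography}

\end{document}
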